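\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.}}%
                  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\ve}{\varepsilon}
\newcommand{\impl}{\Rightarrow}
\newcommand{\mto}{\mapsto}
\newcommand{\sub}{\subseteq}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}
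\begin{center}
{\Large\bf A short proof of the bang-bang principle\\[2mm]
on infinite-dimensional Lie groups\\[3mm]
and {\boldmath$G$}-manifolds}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Gl\"{o}ckner and Hilgert showed that, on a manifold acted on by an
$L^1$-regular Lie group, integrable and piecewise constant controls
reach the same open sets, and that an approximate bang-bang principle
holds. We give a short proof. One application of Vitali's covering
theorem replaces both the approximation of the control by staircase
functions and the Trotter product formula. We also show that
$C^0$-regularity suffices, as long as only controls admitting an
evolution are considered.
\end{abstract}
{\bf Classification:} 22E65 (primary); 28B05, 34A12, 34H05.

\section{Introduction and statement of main results}
This article concerns control systems on a manifold~$M$ with an action
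of a Lie group~$G$. Both are modelled on Hausdorff locally convex spaces,
and the controls take their values in the Lie algebra~$\cg$ of~$G$.
The main theorem of Gl\"{o}ckner and Hilgert~\cite{GH} says that several
natural classes of controls reach the same open sets in a given time.
Our aim is a simpler proof of that result, which is Theorem~\ref{main}
below. We begin with the notions needed to state it.\\[2.3mm]
Let $E$ be a locally convex space. A function $\gamma\colon[a,b]\to E$ is
\emph{Lusin measurable} if there are compact sets $K_1,K_2,\ldots$,
covering $[a,b]$ up to a null set, such that each $\gamma|_{K_n}$ is
continuous. For $p\in[1,\infty]$, it belongs to $\cL^p([a,b],E)$ if, in
addition, $q\circ\gamma$ is a scalar $\cL^p$-function for every continuous
seminorm~$q$ on~$E$.\footnote{For Fr\'{e}chet spaces, \cite{GH} uses Borel
measurable functions with separable image. These are Lusin measurable and
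give the same spaces $L^p$ of equivalence classes \cite[\S2]{Ni1}. All
controls that we construct are piecewise continuous, so our results hold
with either convention.} The \emph{$\cL^1$-topology} is defined by the
seminorms
\[
\|\gamma\|_{\cL^1,q}:=\int_a^b q(\gamma(t))\,dt.
\]
We call $\gamma$ a \emph{staircase function} if it is constant on the open
intervals of some finite subdivision of $[a,b]$. We call it
\emph{piecewise continuous} if its restrictions to these intervals extend
continuously to their closures.\\[2.3mm]
Write $e$ for the neutral element of~$G$, and $g.v\in T_gG$ for the left
translate of $v\in\cg=T_eG$. An \emph{evolution} of
$\gamma\in\cL^1([a,b],\cg)$ is a Carath\'{e}odory solution
$\eta\colon[a,b]\to G$ (see~\ref{acmfd}) of
\[
\dot\eta(t)=\eta(t).\gamma(t),\qquad \eta(a)=e.
\]
There is at most one, and we put $\Evol(\gamma):=\eta$ and
$\evol(\gamma):=\eta(b)$. The group $G$ is \emph{$L^p$-regular} if its
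modelling space is sequentially complete, every
$\gamma\in\cL^p([0,1],\cg)$ has an evolution, and
$\Evol\colon L^p([0,1],\cg)\to C([0,1],G)$ is smooth \cite{MeR,Ni1}.
It is \emph{$C^0$-regular} if every continuous $\gamma$ has an evolution
and $\evol\colon C([0,1],\cg)\to G$ is smooth \cite{SEM}. Restriction to
continuous functions shows that $L^p$-regular groups are $C^0$-regular.
These conditions strengthen Milnor's regularity \cite{Mil}; see \cite{MeR}
for examples, including all Banach--Lie groups and the diffeomorphism
groups of compact manifolds. We shall only use the continuity of the
evolution maps, never their smoothness.\\[2.3mm]
By a \emph{$G$-manifold} we mean a smooth manifold~$M$ with a smooth right
action $(x,g)\mto x.g$. For $v\in\cg$, let $v_\sharp(x)\in T_xM$ be the
image of~$v$ under the tangent map of $g\mto x.g$. The trajectories of a
control are described by the following result
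\cite[Theorems 1.2 and 10.19]{GH}, for which we give a direct argument.
\begin{thm}\label{ivp}
Let $M$ be a $G$-manifold and let $\eta$ be an evolution of
$\gamma\in\cL^1([a,b],\cg)$. Let $I\sub[a,b]$ be a non-degenerate
interval, $t_0\in I$ and $y_0\in M$. Then
\begin{equation}\label{ode}
\dot y(t)=\gamma(t)_\sharp(y(t)),\qquad y(t_0)=y_0
\end{equation}
has exactly one Carath\'{e}odory solution on~$I$, namely
$y(t)=y_0.\eta(t_0)^{-1}\eta(t)$.
\end{thm}
Accordingly, we say that $\gamma\in\cL^1([0,T],\cg)$ \emph{steers
$x_0\in M$ into $U\sub M$} if $\gamma$ has an evolution and
$x_0.\evol(\gamma)\in U$. The main result is \cite[Theorem~1.4]{GH},
together with its extension beyond Fr\'{e}chet spaces
\cite[Remark~10.20]{GH}.
\begin{thm}\label{main}
Let $G$ be an $L^1$-regular Lie group and $M$ a $G$-manifold.
Let $S\sub\cg$ be non-empty, $x_0\in M$, $U\sub M$ open, $T>0$ and
$p\in[1,\infty]$. If a function $[0,T]\to\cg$ of one of the following
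kinds steers $x_0$ into~$U$, then so does a function of each of the other
kinds:
\begin{itemize}
\item[\rm(a)] an $\cL^1$-function with values in~$S$;
\item[\rm(b)] an $\cL^p$-function with values in~$S$;
\item[\rm(c)] a piecewise continuous function with values in~$S$;
\item[\rm(d)] a staircase function with values in~$S$.
\end{itemize}
For convex $S$, the list can be extended by
\begin{itemize}
\item[\rm(e)] a continuous function with values in~$S$.
\end{itemize}
For convex $S$ whose set $\ex(S)$ of extreme points has dense convex hull
in~$S$ $($for instance, for compact convex $S)$, it can be extended by
\begin{itemize}
\item[\rm(f)] a staircase function with values in $\ex(S)$.
\end{itemize}
\end{thm}
\begin{rem}
The only earlier proof known to us is that of \cite[\S6]{GH}. It first
approximates an integrable control by staircase functions with values in
its range (Lemma~6.1 there). For~(f), the steps are then moved into
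$\conv(\ex(S))$, and convex combinations are eliminated by induction on
their length (Lemma~6.4 there). The induction invokes the Trotter product
formula, which is a separate theorem for the groups in question
(\cite[Theorem~I]{MeR}, \cite{Tro}).

We allow the approximating control to leave~$S$, and ask only that it have
the same \emph{endpoint} as an admissible staircase function. Such a
control can be written down explicitly on a short interval starting at a
Lebesgue point, and Vitali's covering theorem assembles the pieces
(Lemma~\ref{key}). This gives (d) and~(f) in one step, with no staircase
approximation, induction or product formula.
\end{rem}
\begin{rem}
The ingredients are known; our contribution is the way they are combined.
Concatenating the logarithmic derivatives of short curves is the device by
which Hanusch proves the Trotter formula in \cite[\S3]{Tro}, extending
Gl\"{o}ckner's \cite[Theorem~I]{MeR}. Products of one-parameter groups are
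the classical means of realizing convex combinations in geometric control
theory and Lie semigroup theory \cite{HHL,Jur}. Patching local
constructions with Vitali's theorem is a standard technique for
differential inclusions (see, e.g., \cite{DM}). Theorem~\ref{main} itself
is a relative of the Filippov--Wa\.{z}ewski relaxation theorem
(see~\cite{AC}).
\end{rem}
The variants of Theorem~\ref{main} in \cite{GH} with weaker regularity
hypotheses can be treated all at once, by means of the next theorem. Let
$\cD_T$ be the set of all $\gamma\in\cL^1([0,T],\cg)$ which have an
evolution, and give $C([0,T],G)$ the compact-open topology.
\begin{thm}\label{cont}
If $G$ is $C^0$-regular, then $\Evol\colon\cD_T\to C([0,T],G)$ is
continuous for the $\cL^1$-topology.
\end{thm}
Continuity on the piecewise continuous controls is due to Hanusch
(see \cite[\S2.3]{Han}), after earlier work in \cite[Lemma~14.9]{SEM}.
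Continuity on $\cL^p$ for $L^p$-regular groups is \cite[Theorem~1.9]{GH}.
These results were obtained by way of local $\mu$-convexity, a notion that
we shall not need.
\begin{thm}\label{weak}
Theorem~{\rm\ref{main}} holds verbatim for every $C^0$-regular Lie
group~$G$.
\end{thm}
This contains \cite[Theorems 1.10 and 9.1]{GH}. The proof of
Theorem~\ref{main} is in Section~\ref{sec-reach} and does not depend on
the later sections.

\section{Preliminaries and notation}
Differentiability is meant in the sense of Bastiani, and $df(x,u)$ denotes
the derivative of $f$ at~$x$ in the direction~$u$; see \cite{GaN,Mil}.
Throughout, $E$ and $F$ are Hausdorff locally convex spaces, not
necessarily complete. We use two classical theorems on the real line,
both of which can be found in \cite[Chapter~5]{Roy}.
\begin{numba}\label{vitali}
(Vitali's covering theorem.) Let $\cV$ be a family of non-degenerate
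compact subintervals of $[0,T]$ such that almost every point of $[0,T]$
lies in arbitrarily short members of~$\cV$. Then $[0,T]$ can be covered,
up to a set of arbitrarily small measure, by finitely many pairwise
disjoint members of~$\cV$.
\end{numba}
\begin{numba}\label{leb}
(Lebesgue points.) If $f\colon[0,T]\to\R$ is integrable, then
$\frac1h\int_t^{t+h}f(s)\,ds\to f(t)$ as $h\downarrow0$, for almost
all~$t$. As is well known, it follows that for $\gamma\in\cL^1([0,T],E)$
and a continuous seminorm~$q$ on~$E$,
\begin{equation}\label{lebpt}
\lim_{h\downarrow0}\frac1h\int_0^h q(\gamma(t+s)-\gamma(t))\,ds=0
\qquad\mbox{for almost all $t$.}
\end{equation}
Indeed, the sets $\gamma(K_n)$ are compact, so there is a countable set
$Y\sub E$ with $\inf_{y\in Y}q(\gamma(t)-y)=0$ for almost all~$t$. Apply
the scalar theorem to the functions $q(\gamma(\cdot)-y)$, $y\in Y$.
Outside a single null set, the upper limit in (\ref{lebpt}) is then at
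most $2q(\gamma(t)-y)$ for all $y\in Y$.
\end{numba}
The rest of this section records standard facts on absolutely continuous
paths, in a form that needs no completeness.
\begin{numba}\label{equi}
Let $X$ be a topological space and $B\colon X\times E\to F$ a continuous
map, linear in its second argument. Given a compact set $K\sub X$ and a
continuous seminorm~$q$ on~$F$, there are an open set $O\supseteq K$ and a
continuous seminorm~$P$ on~$E$ with
\[
q(B(x,u))\le P(u)\qquad\mbox{for all $x\in O$ and $u\in E$.}
\]
For the open set $\{q\circ B<1\}$ contains $K\times\{0\}$, hence a set of
the form $O\times\{P<1\}$. In particular, $t\mto B(x(t),\gamma(t))$ is
$\cL^1$ if $x\colon[a,b]\to X$ is continuous and $\gamma$ is~$\cL^1$.
\end{numba}
\begin{numba}\label{ac}
A continuous path $x\colon I\to E$ on an interval \emph{has velocity}
$v\colon I\to E$ if, for all $a<b$ in~$I$, the function $v|_{[a,b]}$ is
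$\cL^1$ and $x(b)-x(a)=\int_a^bv(t)\,dt$. The integral is a weak one:
the equation is to hold after applying any continuous linear functional.
By the Hahn--Banach theorem, $q(x(b)-x(a))\le\int_a^bq(v(t))\,dt$ for each
continuous seminorm~$q$. The $C^1$-paths are those with a continuous
velocity.
\end{numba}
For sequentially complete spaces, the following chain rule is
\cite[Lemma 4.2.16]{Ni2}.
\begin{la}\label{chain}
Let $V\sub E$ be open and $f\colon V\to F$ a $C^1$-map. If
$x\colon I\to V$ has velocity~$v$, then $f\circ x$ has velocity
$t\mto df(x(t),v(t))$.
\end{la}
\begin{proof}
The proposed velocity is $\cL^1$ on compact intervals by~\ref{equi}, so we
may assume $F=\R$. Fix $a<b$ in~$I$. By~\ref{equi}, $|df(y,u)|\le P(u)$
for a continuous seminorm~$P$ and all $y$ in an open set
$O\supseteq x([a,b])$. Cut $[a,b]$ into $n$ equal parts $[t_{j-1},t_j]$.
For large~$n$, the segments from $x(t_{j-1})$ to $x(t_j)$ lie in~$O$. For
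$t\in\,]t_{j-1},t_j]$, the linear functional
\[
L_{n,t}(u):=\int_0^1df\big((1-s)x(t_{j-1})+sx(t_j),u\big)\,ds
\]
is then bounded by~$P$ and maps $x(t_j)-x(t_{j-1})$ to
$f(x(t_j))-f(x(t_{j-1}))$. Hence
$f(x(b))-f(x(a))=\int_a^bL_{n,t}(v(t))\,dt$. By dominated convergence,
this tends to $\int_a^bdf(x(t),v(t))\,dt$.
\end{proof}
\begin{numba}\label{acmfd}
A continuous path $y\colon I\to M$ in a manifold has velocity
$v\colon I\to TM$, where $v(t)\in T_{y(t)}M$, if this holds locally in
charts. By Lemma~\ref{chain}, the choice of charts is immaterial, and
$f\circ y$ has velocity $Tf\circ v$ for every $C^1$-map~$f$ on~$M$. A path
with velocity zero is constant. A \emph{Carath\'{e}odory solution} of
$\dot y(t)=X(t,y(t))$ is a path~$y$ having velocity $t\mto X(t,y(t))$.
This agrees with the definitions in \cite[\S\S4 and 10]{GH}.
\end{numba}
\begin{numba}\label{concat}
If a path $\eta$ in~$G$ has velocity $t\mto\eta(t).\gamma(t)$, we write
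$\delta\eta=\gamma$ (the left logarithmic derivative). Since
$\delta(g\eta)=\delta\eta$ for $g\in G$, a concatenation of functions
$\gamma_1,\ldots,\gamma_n$ with evolutions again has an evolution, and
\begin{equation}\label{prod}
\evol(\gamma_1*\cdots*\gamma_n)=\evol(\gamma_1)\cdots\evol(\gamma_n).
\end{equation}
An affine change of time shows that $[0,1]$ may be replaced by any other
compact interval in the definitions of regularity. Thus, if $G$ is
$C^0$-regular, all piecewise continuous functions have evolutions. In
particular, $G$ has an exponential function: a constant~$v$ has the
evolution $t\mto\exp(tv)$, a smooth one-parameter group.
\end{numba}

\section{Carath\'{e}odory solutions on {\boldmath$G$}-manifolds}
We prove Theorem~\ref{ivp} by dividing a solution by the evolution. This
is the familiar uniqueness argument for logarithmic derivatives
(cf.\ \cite{Mil}).
\begin{la}\label{quot}
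Let $y\colon I\to M$ be a Carath\'{e}odory solution of
$\dot y(t)=\beta(t)_\sharp(y(t))$, and let $\eta\colon I\to G$ satisfy
$\delta\eta=\gamma$. Then $z(t):=y(t).\eta(t)^{-1}$ solves
\[
\dot z(t)=\big(\Ad(\eta(t))(\beta(t)-\gamma(t))\big)_\sharp(z(t)).
\]
\end{la}
\begin{proof}
Put $f(x,g):=x.g^{-1}$. For $k,\ell\in G$ we have
$f(x.k,g\ell)=f(x,g).(gk\ell^{-1}g^{-1})$. Differentiation with respect to
$(k,\ell)$ at $(e,e)$ yields
\[
Tf(v_\sharp(x),g.w)=(\Ad(g)(v-w))_\sharp(f(x,g))
\qquad\mbox{for $v,w\in\cg$.}
\]
Now apply the chain rule to $z=f\circ(y,\eta)$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{ivp}]
For $x\in M$, the tangent map of $g\mto x.g$ sends $g.v$ to
$v_\sharp(x.g)$. Hence $t\mto x.\eta(t)$ solves the differential equation
in~(\ref{ode}). Conversely, if $y$ is a solution, then $y.\eta^{-1}$ has
velocity zero by Lemma~\ref{quot}, so that $y(t)=x.\eta(t)$ for a
fixed~$x$. The initial condition says that $x=y_0.\eta(t_0)^{-1}$.
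\end{proof}
\begin{rem}
The case $M=G$ shows that evolutions are unique. The flow of (\ref{ode})
is obtained by substituting $g=\eta(t)$ and $h=\eta(t_0)$ into the smooth
map $(g,h,x)\mto x.h^{-1}g$. In the Fr\'{e}chet case, all solutions satisfy
their equation pointwise wherever $\eta$ does; together, these facts are
the supplement on pullbacks in \cite[Theorem~1.2]{GH}. The general
uniqueness criterion \cite[Proposition~1.1]{GH} is neither needed nor
reproved here.
\end{rem}

\section{Reaching open sets in {\boldmath$G$}-manifolds}\label{sec-reach}
We now prove Theorem~\ref{main}, starting with the one lemma that it
requires. Let $G$ be a Lie group with an exponential function. For
$A\sub\cg$ and $h>0$, let $R_A(h)$ be the set of all finite products
\[
\exp(h_1a_1)\cdots\exp(h_na_n)\quad\mbox{with $a_j\in A$, $h_j>0$ and
$h_1+\cdots+h_n=h$.}
\]
By (\ref{prod}), these are the elements $\evol(\alpha)$ for staircase
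functions $\alpha\colon[0,h]\to A$. Clearly
$R_A(h)R_A(k)\sub R_A(h+k)$.
\begin{la}\label{key}
Let $\gamma\in\cL^1([0,T],\cg)$ take its values in the closed convex hull
of~$A$. For each continuous seminorm~$q$ on~$\cg$ and each $\ve>0$, there
is a piecewise continuous function $\beta\in\cD_T$ such that
\[
\evol(\beta)\in R_A(T)\qquad\mbox{and}\qquad
\|\beta-\gamma\|_{\cL^1,q}\le(T+1)\ve.
\]
\end{la}
\begin{proof}
Call an interval $[t,t+h]\sub[0,T]$ with $h>0$ \emph{good} if there is a
$C^1$-path $c\colon[0,h]\to G$ with
\[
c(0)=e,\qquad c(h)\in R_A(h),\qquad
\int_0^hq\big(\delta c(s)-\gamma(t+s)\big)\,ds\le\ve h.
\]
Let $t<T$ be a point at which (\ref{lebpt}) holds. Choose a convex
combination $w=\lambda_1a_1+\cdots+\lambda_ma_m$, with $a_i\in A$ and
$\lambda_i>0$, such that $q(w-\gamma(t))<\ve$. The path
\[
c(s):=\exp(s\lambda_1a_1)\cdots\exp(s\lambda_ma_m)
\]
satisfies $c(0)=e$, $\delta c(0)=w$ and $c(h)\in R_A(h)$ for all $h>0$.
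In the estimate
\[
q\big(\delta c(s)-\gamma(t+s)\big)\le
q(\delta c(s)-w)+q(w-\gamma(t))+q(\gamma(t)-\gamma(t+s)),
\]
the means of the first and third summand over $s\in[0,h]$ tend to~$0$ as
$h\downarrow0$. Hence $[t,t+h]$ is good for all small~$h$.

Fix $a\in A$. By~\ref{vitali}, there are finitely many disjoint good
intervals whose union has a complement $N$ in $[0,T]$ so small that
$\int_Nq(a-\gamma(t))\,dt\le\ve$. On each of these intervals $[t,t+h]$,
put $\beta(t+s):=\delta c(s)$ with the corresponding path~$c$. On~$N$,
which is a finite union of intervals, put $\beta:=a$. Then
$\|\beta-\gamma\|_{\cL^1,q}\le\ve T+\ve$. Moreover, $\beta$ is a
concatenation of finitely many continuous pieces, and a piece of
length~$h$ has an evolution ending in $R_A(h)$. Thus
$\evol(\beta)\in R_A(T)$, by~(\ref{prod}).
\end{proof}
\begin{proof}[Proof of Theorem~\ref{main}]
We use the labels (a)--(f) for the statements that some function of the
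given kind steers $x_0$ into~$U$. The implications
(f)$\impl$(d)$\impl$(c)$\impl$(b)$\impl$(a) and (e)$\impl$(c) are trivial.
By $L^1$-regularity, $\evol$ is continuous on
$\cD_T=\cL^1([0,T],\cg)$, so that
\begin{equation}\label{open}
\{\gamma\in\cD_T\colon x_0.\evol(\gamma)\in U\}
\mbox{ is open in $\cD_T$ for the $\cL^1$-topology.}
\end{equation}

(a) implies (d) and (f): Take $A:=S$ for (d), and $A:=\ex(S)$ for~(f). In
both cases, the control $\gamma$ given by~(a) has its values in the closed
convex hull of~$A$. By Lemma~\ref{key} and (\ref{open}), some $\beta$ with
$\evol(\beta)\in R_A(T)$ steers $x_0$ into~$U$. So does any staircase
function $\alpha\colon[0,T]\to A$ with $\evol(\alpha)=\evol(\beta)$.

(d) implies (e): Extend the staircase function $\alpha$ given by~(d) to
the right of~$T$ by the constant $\alpha(T)$, and put
\[
\alpha_h(t):=\frac1h\int_t^{t+h}\alpha(s)\,ds\qquad\mbox{for $t\in[0,T]$.}
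\]
This is a convex combination of the finitely many values of~$\alpha$, with
coefficients continuous in~$t$. Hence $\alpha_h$ is continuous,
$S$-valued, and bounded uniformly in~$h$. It equals $\alpha$ outside a set
of measure $O(h)$, so $\alpha_h\to\alpha$ in the $\cL^1$-topology. By
(\ref{open}), $\alpha_h$ steers $x_0$ into~$U$ for small~$h$.
\end{proof}
\begin{rem}
The argument for (f) applies to any set $A\sub S$ whose closed convex hull
contains~$S$, whether or not $S$ is convex. For every such~$A$, the set of
points reachable from~$x_0$ at time~$T$ with $S$-valued controls has the
same closure as $x_0.R_A(T)$.
\end{rem}

\section{The evolution map and the {\boldmath$\cL^1$}-topology}
To prove Theorem~\ref{cont}, we replace a short path by an inscribed
polygon and traverse the polygon with a small continuous control. The
trick of coming to rest at the corners is taken from Hanusch
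\cite[\S2.3]{Han}. The estimate for the sides is the chart estimate used
in \cite[\S7]{GH} (cf.\ \cite[Lemma~14.9]{SEM}).
\begin{la}\label{short}
Let $G$ be $C^0$-regular and $W\sub G$ an identity neighbourhood. There is
a continuous seminorm~$P$ on~$\cg$ such that $\Evol(\gamma)$ has its
values in~$W$ whenever $\gamma\in\cD_T$ and $\|\gamma\|_{\cL^1,P}<1$.
\end{la}
\begin{proof}
Choose a continuous seminorm~$q$ on~$\cg$ such that $\evol(\beta)\in W$
for all continuous $\beta\colon[0,1]\to\cg$ with $q\circ\beta\le2$. Let
$\phi\colon O\to V\sub E$ be a chart of~$G$ with $\phi(e)=0$. For
$x\in V$, $u\in E$ and $v\in\cg$, put
\[
\omega(x,u):=(\phi^{-1}(x))^{-1}.T\phi^{-1}(x,u),\qquad
\vartheta(x,v):=d\phi(\phi^{-1}(x).v).
\]
Applying \ref{equi} twice with $K=\{0\}$ and shrinking the chart, we may
assume that $V$ is convex and that
\[
q(\omega(x,u))\le Q(u),\qquad Q(\vartheta(x,v))\le P(v)
\qquad\mbox{for all $x\in V$,}
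\]
with continuous seminorms $Q$ on~$E$ and $P$ on~$\cg$.

Let $\eta=\Evol(\gamma)$, where $\|\gamma\|_{\cL^1,P}<1$, and let
$t\in\,]0,T]$. Choose $0=t_0<\cdots<t_n=t$ so that each path
$\eta_j:=\eta(t_{j-1})^{-1}\eta|_{[t_{j-1},t_j]}$ stays in~$O$. The path
$\phi\circ\eta_j$ starts at~$0$ and has velocity
$s\mto\vartheta(\phi(\eta_j(s)),\gamma(s))$. Its endpoint~$x_j$ therefore
satisfies $Q(x_j)\le\int_{t_{j-1}}^{t_j}P(\gamma(s))\,ds$. Hence
$\sum_jQ(x_j)<1$, and there are numbers $h_j>Q(x_j)$ with $\sum_jh_j=1$.

With $\psi(r):=3r^2-2r^3$, define
\[
c_j\colon[0,h_j]\to G,\qquad c_j(s):=\phi^{-1}\big(\psi(s/h_j)x_j\big).
\]
Then
$\delta c_j(s)=h_j^{-1}\psi'(s/h_j)\,\omega(\psi(s/h_j)x_j,x_j)$.
Since $\psi'(0)=\psi'(1)=0$ and $0\le\psi'\le3/2$ on $[0,1]$, the
concatenation $\beta:=\delta c_1*\cdots*\delta c_n$ is continuous on
$[0,1]$ and satisfies $q\circ\beta\le2$. By (\ref{prod}),
\[
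\eta(t)=\phi^{-1}(x_1)\cdots\phi^{-1}(x_n)=\evol(\beta)\in W,
\]
as required.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{cont}]
Let $\gamma\in\cD_T$ and $\eta:=\Evol(\gamma)$. Given an identity
neighbourhood~$W$, take $P$ as in Lemma~\ref{short}. By~\ref{equi}, there
is a continuous seminorm~$P'$ with $P(\Ad(\eta(t))v)\le P'(v)$ for all
$t\in[0,T]$ and $v\in\cg$. For $\beta\in\cD_T$, Lemma~\ref{quot} with
$M=G$ shows that $\Evol(\beta)\eta^{-1}$ is the evolution of
$t\mto\Ad(\eta(t))(\beta(t)-\gamma(t))$. Hence
$\|\beta-\gamma\|_{\cL^1,P'}<1$ implies $\Evol(\beta)(t)\in W\eta(t)$ for
all~$t$. As $W$ varies, these conditions describe a neighbourhood basis
of~$\eta$ in $C([0,T],G)$.
\end{proof}

\section{Analogues under weaker regularity hypotheses}
\begin{proof}[Proof of Theorem~\ref{weak}]
The proof of Theorem~\ref{main} used two properties of~$G$: piecewise
continuous functions have evolutions, and (\ref{open}) holds. For a
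$C^0$-regular group, the first is recorded in~\ref{concat} and the second
follows from Theorem~\ref{cont}.
\end{proof}
\begin{rem}
If $G$ is $L^r$-regular and $p\ge r$, then all $\cL^r$- and
$\cL^p$-controls have evolutions. Theorem~\ref{weak}, applied with the
exponents $r$ and~$p$, therefore gives \cite[Theorem~1.10]{GH}. The
equivalence of (c)--(f) for $C^0$-regular groups is
\cite[Theorem~9.1]{GH}. Since no completeness was assumed, the versions
for sequentially complete spaces in \cite[Remark~10.21]{GH} are included.
\end{rem}

\end{document}
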